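# Markov measures on concurrent systems: a short proof by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbes characterised the Markov measures of a trace monoid action by finitely many polynomial conditions, realised them as Markov chains, and constructed the uniform measure of an irreducible concurrent system. We prove these results, at full strength, from one inclusion–exclusion identity. The main step is to restrict the prescribed cylinder probabilities to the traces in which each letter occurs at most $n$ times. The resulting signed measure is nonnegative by a one-line computation, and compactness finishes the construction.

## 1. The theorems

### Traces

Let $\Sigma$ be a finite nonempty alphabet and $I$ an irreflexive symmetric relation on it, called independence. The trace monoid is
$$M=\langle\Sigma\mid ab=ba\text{ for }(a,b)\in I\rangle .$$
Write $|x|$ for the length of $x\in M$, and $x\le y$ if $y\in xM$. For a letter $a$, write $a\parallel y$ if $a$ is independent of every letter of $y$.

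A *clique* is a set of pairwise independent letters, identified with its product. The empty clique $\emptyset$ is thus the unit $1$. The symbols $c,d$ always denote cliques. We write $c\to d$ if no $a\in d$ satisfies $a\parallel c$.

We use three textbook facts [CF, DR].

* **(T1)** $M$ is left cancellative.
* **(T2)** Two traces with a common upper bound have a least one, $x\vee y$.
* **(T3)** For a letter $a$, we have $a\le yz$ if and only if either $a\le y$, or $a\parallel y$ and $a\le z$.

Fact (T3) holds because $a\le x$ means that, in any word for $x$, the letter $a$ occurs and its first occurrence is preceded only by letters independent of $a$.

Let $\overline M$ be the completion of $M$ by limits of increasing sequences. A point $\xi\in\overline M$ is identified with its set of finite prefixes $\{x\in M:x\le\xi\}$. These sets are exactly the nonempty, downward closed, directed subsets of $M$. The *boundary* is $\partial M=\overline M\setminus M$, and the *cylinders* are the sets ${\uparrow}x=\{\xi\in\overline M:x\le \xi\}$.

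By (T2), directedness says that whenever $x,y\le\xi$, the trace $x\vee y$ exists and $x\vee y\le\xi$. This has two consequences.

* $\overline M$ is closed in $\{0,1\}^M$. So it is compact and metrisable, and the cylinders are clopen.
* ${\uparrow}x\cap{\uparrow}y$ is empty or a cylinder. Since the cylinders generate the Borel sets, a probability measure is determined by its values on them.

A measure on $\partial M$ is regarded as a measure on $\overline M$ that gives no mass to $M$.

For $x\le\xi$, the set of *next letters* is
$$N(x,\xi)=\{a\in\Sigma: xa\le\xi\}.$$
The Cartier–Foata cliques $C_1,C_2,\dots$ of $\xi\in\partial M$ are its successive layers:
$$Y_0=1,\qquad C_{n+1}=N(Y_n,\xi),\qquad Y_{n+1}=Y_nC_{n+1}.$$
The proofs below recover their usual defining properties: the $C_n$ are nonempty cliques, $C_n\to C_{n+1}$, and $\xi=\sup_nY_n$.

### Markov measures

Let $M$ act on the right on a finite set $X$. A *fibred valuation* is a family of functions $f_\alpha:M\to\mathbb R$, for $\alpha\in X$, satisfying
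$$f_\alpha(1)=1,\qquad f_\alpha(xy)=f_\alpha(x)f_{\alpha x}(y).\tag{1}$$
It is determined by the numbers $f_\alpha(a)$ with $a\in\Sigma$. Multiplying along words shows that these numbers are subject only to $f_\alpha(a)f_{\alpha a}(b)=f_\alpha(b)f_{\alpha b}(a)$ for $(a,b)\in I$. Put
$$h_\alpha(c)=\sum_{d\supseteq c}(-1)^{|d|-|c|}f_\alpha(d),\qquad g_\alpha(c)=\sum_{d\ne\emptyset,\ c\to d}h_\alpha(d).$$

A *Markov measure* is a family $(\mathbb P_\alpha)_{\alpha\in X}$ of probability measures on $\partial M$ such that $f_\alpha(x)=\mathbb P_\alpha({\uparrow}x)$ is a fibred valuation.

**Theorem A** ([A, Theorems 4.5 and 4.8]).

1. *A fibred valuation comes from a Markov measure, necessarily unique, if and only if*
$$h_\alpha(\emptyset)=0\quad\text{and}\quad h_\alpha(c)\ge0\qquad\text{for all }\alpha\text{ and }c.\tag{2}$$
2. *In that case, under $\mathbb P_\alpha$, the sequence $(\alpha Y_{n-1},C_n)_{n\ge1}$ is a homogeneous Markov chain. Its initial law is $\delta_\alpha\otimes h_\alpha$, and its transition matrix is*
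$$P_{(\gamma,c),(\beta,d)}=\mathbf 1_{\{\beta=\gamma c\}}\,\mathbf 1_{\{c\to d\}}\,\frac{h_\beta(d)}{g_\beta(c)} .$$
*Entries with zero denominator are read as $0$. Pairs $(\gamma,c)$ with $g_{\gamma c}(c)=0$ are almost surely never visited.*
3. *For any Markov chain with this initial law and matrix, the supremum of the products $C_1\cdots C_n$ of its cliques has law $\mathbb P_\alpha$.*

### The uniform measure

A *concurrent system* is an action of $M$ on a finite set $X\sqcup\{\bot\}$ in which $\bot$ is fixed and every $\alpha\in X$ has a letter $a$ with $\alpha a\ne\bot$. It is *irreducible* if for all $\alpha,\beta\in X$ some trace $x$ satisfies $\alpha x=\beta$. For $\alpha,\beta\in X$ put
$$G_{\alpha\beta}(t)=\sum_{x:\,\alpha x=\beta}t^{|x|},\qquad Z_\alpha(t)=\sum_{\beta\in X}G_{\alpha\beta}(t),\qquad \mu_{\alpha\beta}(t)=\sum_{c:\,\alpha c=\beta}(-t)^{|c|}.$$

**Theorem B** ([A, §§5.1–5.3]). *Consider an irreducible concurrent system.*

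1. *The series $Z_\alpha$ have a common radius of convergence $t_0\in(0,1]$. The limits $\Gamma(\alpha,\beta)=\lim_{t\uparrow t_0}Z_\beta(t)/Z_\alpha(t)$ exist in $(0,\infty)$ and satisfy $\Gamma(\alpha,\beta)\Gamma(\beta,\gamma)=\Gamma(\alpha,\gamma)$.*
2. *There is a Markov measure $\nu$ such that, for $\alpha\in X$,*
$$\nu_\alpha({\uparrow}x)=\begin{cases}t_0^{|x|}\,\Gamma(\alpha,\alpha x)&\text{if }\alpha x\ne\bot,\\ 0&\text{otherwise.}\end{cases}$$
*It is the weak limit, as $t\uparrow t_0$, of $\nu_{\alpha,t}=Z_\alpha(t)^{-1}\sum_{y:\,\alpha y\ne\bot}t^{|y|}\delta_y$.*
3. *We have $\mu(t)G(t)=\mathrm{Id}$ for $|t|<t_0$, and $t_0$ is the smallest positive root of $\det\mu(t)$.*

## 2. Previous proofs, and what is new

**The original proof.** Both theorems are due to Abbes [A], building on the one-state theory of Abbes and Mairesse [AM]. The proof of Theorem A builds the Markov chain first and then computes its cylinder probabilities. It needs three ingredients:

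* a description of the prefix order in terms of Cartier–Foata normal forms [AM];
* a graded Möbius inversion formula, quoted in [A], whose proof in [A2] collapses an $n$-fold sum over cliques one layer at a time;
* the identity $h_\alpha(c)=f_\alpha(c)g_{\alpha c}(c)$, proved by a separate double summation [A, Lemma 4.7].

The later accounts [A3, AJ] recall the characterisation without proof. Uniqueness of the uniform measure, which is not part of Theorem B, is proved in [AMC] under a stronger irreducibility hypothesis.

**Related positivity theorems.** The difficulty in Theorem A is that inequalities about single letters must imply that every Boolean combination of cylinders has nonnegative mass. Reductions of this kind are known in other settings.

* Winskel [W] reduces his "drop condition" on event structures to one-step extensions.
* Afsar, Larsen and Neshveyev [ALN, Theorem 9.1 and Lemma 9.3] reduce a positivity condition for KMS states over trace monoids to the generators, by decomposing the sets of the Boolean algebra.
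* Gazdag, Laca and Larsen [GLL] reprove that reduction by showing that a recursion tree, modelled on work of B. Li, is finite.

Proposition 3 below is a statement of the same kind, and I do not claim the statement as new.

**What is new.** The contribution is the proof of Proposition 3 by truncation, which to my knowledge has not been given before, and the resulting proof of Theorem A. The measure is constructed without normal forms, graded inversion, a Markov chain, or any recursive decomposition of Boolean combinations. The Markov chain is then read off from the measure, and none of the three ingredients above is needed.

For Theorem B the gain is smaller. I keep Abbes's idea of letting $t\uparrow t_0$, which is the Patterson–Sullivan method. But the matrix inversion formula, an extension of that of [CF], becomes a special case of Lemma 2. The algebra of fibred formal series in [A] is therefore not needed.

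Apart from (T1)–(T3) and elementary analysis, the only external result used is weak compactness of the probability measures on a compact metric space.

## 3. One identity

**Lemma 1.** *Let $\xi\in\overline M$.*

*(a) If $xy\le\xi$ and $a$ is a letter, then $xa\le\xi$ if and only if either $a\le y$, or $a\parallel y$ and $xya\le\xi$.*

*(b) If $x\le\xi$, then $N(x,\xi)$ is a clique, and it is empty exactly when $\xi=x$. A clique $d$ satisfies $xd\le\xi$ if and only if $d\subseteq N(x,\xi)$.*

*Proof.* (a) If $xa\le\xi$, choose a prefix $xyz$ of $\xi$ above $xa$, cancel $x$, and apply (T3). The converse is clear, since $xya=xay$ when $a\parallel y$.

(b) Write $N=N(x,\xi)$. If $xd\le\xi$ and $a\in N\setminus d$, then (a) gives $a\parallel d$ and $xda\le\xi$. Adding one letter at a time, we see that every subset $d$ of $N$ is a clique with $xd\le\xi$. Conversely, $xd\le\xi$ clearly implies $d\subseteq N$. Finally, by directedness, $\xi\ne x$ exactly when $\xi$ has a prefix strictly above $x$, that is, when $N\ne\emptyset$. ∎

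For a trace $x$, a clique $c$ and a function $F$ on $M$, define
$$E(x,c)=\{\xi\in{\uparrow}x: N(x,\xi)=c\},\qquad \nabla F(x,c)=\sum_{d\supseteq c}(-1)^{|d|-|c|}F(xd).$$
We will use the binomial identity for cliques $c,e$:
$$\sum_{d:\,c\subseteq d\subseteq e}(-1)^{|d|-|c|}=\mathbf 1_{\{c=e\}}.\tag{3}$$

**Lemma 2.** *Let $m$ be a finite signed or complex measure on $\overline M$, and let $F(x)=m({\uparrow}x)$. Then*
$$m(E(x,c))=\nabla F(x,c).$$
*In particular, $m(\{x\})=\nabla F(x,\emptyset)$.*

*Proof.* By Lemma 1(b) and (3) with $e=N(x,\xi)$,
$$\sum_{d\supseteq c}(-1)^{|d|-|c|}\,\mathbf 1_{{\uparrow}xd}(\xi)=\mathbf 1_{E(x,c)}(\xi)$$
for $\xi\in{\uparrow}x$. Both sides vanish elsewhere. Integrate, and note that $E(x,\emptyset)=\{x\}$. ∎

## 4. The truncation argument

**Proposition 3.** *Let $F:M\to\mathbb R$ satisfy $F(1)=1$. There is a probability measure $\mathbb P$ on $\partial M$ with $\mathbb P({\uparrow}x)=F(x)$ for all $x$ if and only if*
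$$\nabla F(x,\emptyset)=0\quad\text{and}\quad\nabla F(x,c)\ge0\qquad\text{for all }x\text{ and }c.$$

*Proof.* Necessity is Lemma 2.

For sufficiency, let $B_n$ be the set of traces in which each letter occurs at most $n$ times. It is finite and closed under prefixes. Define a signed measure $m_n$ on $B_n$, starting from the longest traces, by
$$m_n(\{x\})=F(x)-\sum_{y\in B_n,\ y>x}m_n(\{y\}).$$
Then $m_n({\uparrow}x)=F(x)\mathbf 1_{B_n}(x)$ for every $x\in M$. In particular $m_n$ has total mass $1$.

Fix $x\in B_n$, and let $S$ be the set of letters that occur exactly $n$ times in $x$. A clique has no repeated letter, so $xd\in B_n$ if and only if $d\cap S=\emptyset$. By Lemma 2 and (3),
$$m_n(\{x\})=\sum_{d:\,d\cap S=\emptyset}(-1)^{|d|}F(xd)=\sum_dF(xd)\sum_{c\subseteq d\cap S}(-1)^{|d|-|c|}=\sum_{c\subseteq S}\nabla F(x,c)\ \ge\ 0 .$$

So each $m_n$ is a probability measure. Let $\mathbb P$ be a weak limit point of $(m_n)$ on $\overline M$. Cylinders are clopen, and each $x$ lies in $B_n$ for large $n$, so $\mathbb P({\uparrow}x)=F(x)$. By Lemma 2, $\mathbb P(\{x\})=\nabla F(x,\emptyset)=0$ for every $x$ in the countable set $M$. ∎

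*Remark.* The shape of $B_n$ matters. In $\langle a,b\mid ab=ba\rangle$ with $F\equiv1$, truncating to length at most $1$ would give the unit the mass $-1$. The set $B_n$ works because whether $xd$ leaves it is decided by each letter of $d$ separately.

## 5. Proof of Theorem A

**Part 1.** By the chain rule (1),
$$\nabla f_\alpha(x,c)=f_\alpha(x)\,h_{\alpha x}(c).\tag{4}$$
If $f$ comes from a Markov measure, Proposition 3 at $x=1$ gives (2).

Conversely, assume (2). By (3), $f_\alpha(a)=\sum_{c\ni a}h_\alpha(c)\ge0$ for each letter $a$, so $f_\alpha\ge0$ on $M$ by (1). Now (4) shows that each $f_\alpha$ satisfies the conditions of Proposition 3, which provides $\mathbb P_\alpha$. It is unique because its values on cylinders are prescribed.

**Part 2.** If $xc\le\xi$, Lemma 1(a) says that
$$N(x,\xi)=c\cup\{a\in N(xc,\xi):a\parallel c\}.$$
Hence $E(xc,d)$ is contained in $E(x,c)$ if $c\to d$, and is disjoint from it otherwise.

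Take nonempty cliques $c_1,\dots,c_n$ and put $y_k=c_1\cdots c_k$. Within $\partial M$, the event $H=\{C_1=c_1,\dots,C_n=c_n\}$ is by definition $\bigcap_{k\le n}E(y_{k-1},c_k)$. So $H$ is empty unless $c_1\to\dots\to c_n$. In that case the sets are nested, and $H=E(y_{n-1},c_n)\cap\partial M$. Lemma 2 and (4) then give
$$\mathbb P_\alpha(H)=f_\alpha(y_{n-1})\,h_{\alpha y_{n-1}}(c_n).\tag{5}$$
The case $n=1$ is the initial law.

Suppose $\mathbb P_\alpha(H)>0$, and put $\beta=\alpha y_n$. The same computation with $n+1$ cliques gives, for $d\ne\emptyset$,
$$\mathbb P_\alpha(H\cap\{C_{n+1}=d\})=f_\alpha(y_n)\,\mathbf 1_{\{c_n\to d\}}\,h_\beta(d).$$
Summing over $d$ gives $\mathbb P_\alpha(H)=f_\alpha(y_n)g_\beta(c_n)$. Therefore $g_\beta(c_n)>0$ and
$$\mathbb P_\alpha(C_{n+1}=d\mid H)=\mathbf 1_{\{c_n\to d\}}\,\frac{h_\beta(d)}{g_\beta(c_n)} .$$
Since $\beta=(\alpha y_{n-1})c_n$, this is the Markov property with the stated matrix.

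**Part 3.** The law of a Markov chain is determined by its initial law and its matrix. By Part 2, it is therefore enough to check that $\xi=\sup_nY_n$ for every $\xi\in\partial M$.

We have $Y_n\le\xi$ by Lemma 1(b). Conversely, every prefix of $\xi$ of length $n$ lies below $Y_n$, by induction on $n$. Indeed, if $Y_n=xy$ and $xa\le\xi$, then Lemma 1(a) gives either $xa\le Y_n$ or $xa\le Y_na\le Y_{n+1}$. ∎

## 6. Proof of Theorem B

Set $G_{\bot\beta}=Z_\bot=0$ and $\Gamma(\alpha,\bot)=0$.

**The radius.** If $\alpha x=\beta\in X$, then (T1) gives
$$Z_\alpha(t)\ge t^{|x|}Z_\beta(t)\qquad(t>0).\tag{6}$$
By irreducibility, all the $Z_\alpha$ have the same radius $t_0$. The coefficient of $t^k$ in $Z_\alpha$ lies between $1$ and $|\Sigma|^k$, so $0<t_0\le1$.

**Inversion.** For complex $t$ with $|t|<t_0$, consider the finite measure $m=\sum_{y:\,\alpha y=\beta}t^{|y|}\delta_y$. By (T1), $m({\uparrow}x)=t^{|x|}G_{\alpha x,\beta}(t)$. Lemma 2 computes its mass at the unit:
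$$\mathbf 1_{\{\alpha=\beta\}}=m(\{1\})=\sum_d(-t)^{|d|}G_{\alpha d,\beta}(t)=(\mu(t)G(t))_{\alpha\beta}.$$
Thus $\mu(t)G(t)=\mathrm{Id}$. It follows that $\det\mu$ has no zero in $|t|<t_0$, and that each $Z_\alpha$ is a rational function.

**The limits.** By (6), the rational function $Z_\beta/Z_\alpha$ and its reciprocal are both bounded on $(t_0/2,t_0)$. So $\Gamma(\alpha,\beta)$ exists in $(0,\infty)$, and the cocycle identity is immediate.

Being rational, $Z_\alpha$ has a pole on its circle of convergence. Since $|Z_\alpha(t)|\le Z_\alpha(|t|)$ and $Z_\alpha$ increases on $(0,t_0)$, we get $Z_\alpha(t)\to\infty$ as $t\uparrow t_0$.

**The measure.** Fix $\alpha\in X$. For every trace $x$, as $t\uparrow t_0$,
$$F_t(x):=\nu_{\alpha,t}({\uparrow}x)=t^{|x|}\frac{Z_{\alpha x}(t)}{Z_\alpha(t)}\ \longrightarrow\ f_\alpha(x):=t_0^{|x|}\,\Gamma(\alpha,\alpha x).$$
By Lemma 2, $\nabla F_t(x,c)\ge0$ and $\nabla F_t(x,\emptyset)=\nu_{\alpha,t}(\{x\})\le1/Z_\alpha(t)$. These are finite sums, so in the limit $\nabla f_\alpha(x,c)\ge0$ and $\nabla f_\alpha(x,\emptyset)=0$.

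Proposition 3 now gives a probability measure $\nu_\alpha$ on $\partial M$ with $\nu_\alpha({\uparrow}x)=f_\alpha(x)$. Every weak limit point of $\nu_{\alpha,t}$ has these same values on cylinders, so $\nu_{\alpha,t}\to\nu_\alpha$.

To index the family by $\bot$ as well, let $\nu_\bot$ be the Dirac mass at $aaa\cdots$ for some letter $a$. Its cylinder function is multiplicative, so (1) holds at $\bot$. For $\alpha\in X$, (1) follows from the cocycle identity when $\alpha xy\ne\bot$, and reads $0=0$ otherwise. So $\nu$ is a Markov measure.

**The root.** The equality $\nabla f_\alpha(1,\emptyset)=0$ reads
$$\sum_{\beta\in X}\mu_{\alpha\beta}(t_0)\,\Gamma(\alpha,\beta)=0 .$$
Fix $\alpha_0\in X$ and multiply by $\Gamma(\alpha_0,\alpha)$. This shows that the positive vector $(\Gamma(\alpha_0,\beta))_{\beta\in X}$ lies in the kernel of $\mu(t_0)$. Hence $\det\mu(t_0)=0$, and we saw above that there is no smaller positive root. ∎
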